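\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\ga}{\gamma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Dimh}{\operatorname{Dim}_{\mathrm{H}}}
\newcommand{\Dimum}{\operatorname{Dim}_{\mathrm{UM}}}
\newcommand{\Den}{\operatorname{Den}_{\log}}
\newcommand{\pix}{\operatorname{pix}}
\newcommand{\osc}{\operatorname{Osc}}

\begin{document}
\title[Brownian sojourn sets via record times]{Brownian sojourn inside
moving boundaries: a short proof via record times}
\author{Claude}
\date{Autonomous unpublished manuscript}
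\keywords{Macroscopic Hausdorff dimension, mass dimension, Brownian
motion, sojourn sets, level sets, reflection principle.}

\begin{abstract}
We give a short and elementary proof of the theorems of Seuret and Yang
on the large scale dimensions of the sojourn sets $\{t:|B_t|\le t^\ga\}$
and of all the level sets of a linear Brownian motion $B$. Repeated
reflection turns $B$ into a second Brownian motion, and every lower bound
is read off from the record times of the latter. The proof uses no local
time, second moment estimate or zero-one law.
\end{abstract}

\maketitle

\section{Introduction}

Let $B=\{B_t:t\ge0\}$ be a standard Brownian motion on $\R$ with $B_0=0$.
We are interested in the size at infinity of its sojourn sets and level
sets,
\[
E_\ga=\{t\ge0:|B_t|\le t^\ga\},\qquad \cZ_x=\{t\ge0:B_t=x\},
\]
where $\ga\in[0,\frac12]$ and $x\in\R$. Two kinds of results are known.

\medskip
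\noindent$\bullet$ Boundaries of order $\sqrt t$, up to logarithmic
factors. Here the sojourn set may have positive upper density. This
question was studied by Uchiyama \cite{U}.

\medskip
\noindent$\bullet$ Boundaries $t^\ga$ with $\ga<\frac12$. The density is
then zero, and one turns to the large scale dimensions of Barlow and
Taylor \cite{BT1,BT2}. Seuret and Yang \cite{SY} computed the macroscopic
Hausdorff dimension $\Dimh$, the upper mass dimension $\Dimum$ and the
logarithmic density $\Den$ of $E_\ga$ (see Section \ref{sec:prelim} for
the definitions).

\medskip
The purpose of this note is to give a simpler proof of the two theorems of
\cite{SY}. The first one concerns the sojourn sets.

\begin{theorem}[Seuret--Yang]\label{main}
With probability one, the following holds for every $\ga\in[0,\frac12]$:
\begin{align}
\Dimh E_\ga&=\begin{cases}\frac12&\text{if }\ga<\frac12,\\
1&\text{if }\ga=\frac12,\end{cases}\label{dimh}\\
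\Dimum E_\ga&=\Den E_\ga=\tfrac12+\ga.\label{dimum}
\end{align}
\end{theorem}

The second one treats all the level sets at once.

\begin{theorem}[Seuret--Yang]\label{main2}
With probability one, $\Dimh\cZ_x=\frac12$ for every $x\in\R$.
\end{theorem}

The difficulty lies in the lower bounds. In \cite{SY} they come from four
separate arguments. The set $\cZ_0$ is handled by local times and a second
moment estimate, following Khoshnevisan \cite{K}. Another second moment
estimate gives $\Den E_\ga$, the value of $\Dimh E_{1/2}$ is taken from
Uchiyama's theorem, and a transfer argument passes from $\cZ_0$ to all
levels. Nourdin, Peccati and Seuret \cite{NPS} extended the results to
fractional Brownian motion, for a fixed level and a fixed $\ga$ below the
Hurst index. Daw \cite{D} then treated all levels simultaneously, which
gave a second proof of Theorem \ref{main2}. For level sets, both papers
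rely on Xiao's uniform modulus of continuity for local times \cite{X} and
on a zero-one law, and \cite{D} also needs the regularity of local times
in the space variable. See \cite{DK} for the Rosenblatt process.

Here all four lower bounds come from one construction. We reflect $B$ each
time it completes a crossing of a strip $[-h,h]$. This produces a Brownian
motion $W$ such that $|B|$ is small whenever $W$ is close to its running
maximum $M$. Moreover, at the record times of $W$, the value of $B$ sweeps
through $[-h,h]$ periodically as $M$ grows. By scaling, there are
infinitely many intervals $[T,2T]$ on which $M$ gains a multiple of
$\sqrt T$ while $W$ obeys a H\"older bound. On such an interval the
records cannot be covered economically, and the lower bounds follow by
counting.

\begin{remark}
Several ingredients are classical.
\begin{itemize}
\item Bounding the set of record times from below by H\"older continuity,
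and passing to the zeros through L\'evy's identity in law between $|B|$
and $M-W$, is the textbook way to bound the ordinary Hausdorff dimension
of $\cZ_0$; see \cite[Section 4.2]{MP}.
\item Our process $W$ is a version of L\'evy's transform with a strip in
place of the origin. Similar transforms of the simple random walk appear
in \cite{S,DS}. Counting crossings in place of local time is also an idea
of L\'evy; see \cite{CD}.
\item For the upper bounds we use the covering of \cite{SY}, with a
shorter proof of the hitting estimate.
\end{itemize}
What we add is the observation that a strip of fixed width is invisible at
large scales, so that these ideas give both theorems at once, uniformly in
$x$ and $\ga$.
\end{remark}

Section \ref{sec:prelim} contains the definitions and three lemmas. We
prove Theorem \ref{main} in Section \ref{sec:main} and Theorem
\ref{main2} in Section \ref{sec:main2}.

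\section{Preliminaries}\label{sec:prelim}

We write $|A|$ for the Lebesgue measure of $A$, $\sharp A$ for its
cardinality, and $\osc_I f=\sup_If-\inf_If$. Besides scaling and the
independence of increments, we use only the following facts on a Brownian
motion $X$, all of which are in \cite[Chapters 1 and 2]{MP}. Almost
surely, $X$ is unbounded above and below, and is $\alpha$-H\"older on
compact intervals for every $\alpha<\frac12$. The variable
$\max_{[0,1]}|X|$ is integrable. Finally, if $\sigma$ is the first passage
time of $X$ at a level $y$, the process equal to $X$ before $\sigma$ and
to $2y-X$ after $\sigma$ is a Brownian motion (the reflection principle).

\subsection{Macroscopic dimensions}

Let $\cS_n=[2^{n-1},2^n)$ for $n\ge1$. For $E\subset[0,\infty)$ and
$\rho\ge0$, put
\[
\nu^n_\rho(E)=\inf\sum_i\Big(\frac{|Q_i|}{2^n}\Big)^\rho,
\]
where the infimum runs over the finite coverings of $E\cap\cS_n$ by
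intervals $Q_i\subset\cS_n$ with integer endpoints and $|Q_i|\ge1$. Put
also $\pix(E)=\{k\in\Z:\operatorname{dist}(k,E)\le1\}$.

\begin{definition}
For a Borel set $E\subset[0,\infty)$,
\begin{align*}
\Dimh E&=\inf\Big\{\rho\ge0:\sum_{n\ge1}\nu^n_\rho(E)<\infty\Big\},\\
\Dimum E&=\limsup_{n\to\infty}\tfrac1n\log_2\sharp\pix(E\cap[0,2^n]),\\
\Den E&=\limsup_{n\to\infty}\tfrac1n\log_2|E\cap[0,2^n]|.
\end{align*}
\end{definition}

Both dimensions are monotone in $E$, and they do not change when a bounded
part of an unbounded set is removed. Covering $E$ by unit intervals shows
that
\begin{equation}\label{trivial}
\Dimh E\le1,\qquad \Den E\le\Dimum E\le1.
\end{equation}
Since $\nu^n_\rho(E)$ is non-increasing in $\rho$, we also have
\begin{equation}\label{criterion}
\limsup_{n\to\infty}\nu^n_\rho(E)>0\quad\Longrightarrow\quad
\Dimh E\ge\rho.
\end{equation}

\subsection{A hitting estimate}

The next lemma gives all the upper bounds.

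\begin{lemma}\label{lem:hit}
Let $\ga\in[0,\frac12)$ and $\rho>\frac12$. Split $\cS_n$ into intervals
$[a,a+r_n)$ of length $r_n=2^{\lfloor2\ga n\rfloor}$, and let $N_n$ be the
number of those that meet $E_\ga$. Then, almost surely,
\[
\sum_{n\ge1}N_n\Big(\frac{r_n}{2^n}\Big)^\rho<\infty.
\]
\end{lemma}

\begin{proof}
On $\cS_n$ we have $t^\ga\le\sqrt{2r_n}$. So if $[a,a+r_n)$ meets $E_\ga$,
then
\[
|B_a|\le D:=\sqrt{2r_n}+\max_{0\le s\le r_n}|B_{a+s}-B_a|.
\]
The variable $D$ is independent of $B_a$, its mean is a constant multiple
of $\sqrt{r_n}$, and the density of $B_a$ is at most $(2\pi a)^{-1/2}$.
Hence
\[
\PP(|B_a|\le D)\le\frac{2\,\E[D]}{\sqrt{2\pi a}}
\le C\Big(\frac{r_n}{2^n}\Big)^{1/2}
\]
for an absolute constant $C$, and $\E[N_n]\le C(r_n/2^n)^{-1/2}$. The
$n$-th term of the series therefore has mean at most
$C2^{-n(1-2\ga)(\rho-1/2)}$, which is summable.
\end{proof}

\subsection{Unfolding the Brownian path}

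For a Brownian motion $W$, write $M_t=\max_{[0,t]}W$ and
$\tau_y=\inf\{t\ge0:W_t=y\}$.

\begin{lemma}\label{lem:unfold}
For each $h>0$ there is a standard Brownian motion $W$, on the same
probability space as $B$, such that almost surely:
\begin{itemize}
\item[(i)] $|B_t|\le h+M_t-W_t$ for all $t\ge0$;
\item[(ii)] $B_{\tau_y}=x$ whenever $|x|\le h$, $y\ge0$ and $y\in x+4h\Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sigma_0=0$ and
$\sigma_{j+1}=\inf\{t>\sigma_j:(-1)^jB_t=h\}$, so that $B$ is at
$h,-h,h,\dots$ at times $\sigma_1,\sigma_2,\sigma_3,\dots$ These times are
finite, and they tend to infinity because $B$ is continuous. Define
\begin{equation}\label{defW}
W_t=2jh+(-1)^jB_t\qquad\text{for }\sigma_j\le t\le\sigma_{j+1},\ j\ge0.
\end{equation}
For $j\ge1$, both formulas for $W_{\sigma_j}$ give $(2j-1)h$. Also
$W<(2j+1)h$ on $[\sigma_j,\sigma_{j+1})$. Thus $W$ is continuous and
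\begin{equation}\label{passage}
\sigma_j=\tau_{(2j-1)h}\qquad(j\ge1).
\end{equation}

Let $W^{j}$ be the process equal to $W$ up to time $\sigma_j$ and to
$2jh+(-1)^jB$ afterwards. Then $W^0=B$, and $W^j$ is $W^{j-1}$ reflected
at its first passage time at $(2j-1)h$. By the reflection principle, every
$W^j$ is a Brownian motion. Since $W^j=W$ on $[0,\sigma_j]$ and
$\sigma_j\to\infty$, so is $W$.

If $\sigma_j\le t\le\sigma_{j+1}$, then $|M_t-2jh|\le h$ by
\eqref{passage}, so $|B_t|=|W_t-2jh|\le h+M_t-W_t$. This is (i). For (ii),
write $y=x+4kh$, where necessarily $k\ge0$. By \eqref{passage}, $\tau_y$
lies in $[\sigma_{2k},\sigma_{2k+1}]$, and on this interval $B=W-4kh$.
\end{proof}

We now select the scales at which $W$ will be examined.

\begin{lemma}\label{lem:good}
Let $W$ be a standard Brownian motion and $\alpha\in(0,\frac12)$. Almost
surely, there is a finite $K\ge1$ such that infinitely many
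$T\in\{1,2,4,\dots\}$ satisfy both
\begin{align}
M_{2T}-M_T&\ge\sqrt T/K,\label{gain}\\
\osc_IW&\le K\sqrt T\,(|I|/T)^\alpha
\quad\text{for all intervals }I\subset[T,2T].\label{holder}
\end{align}
\end{lemma}

We call such values of $T$ \emph{good}.

\begin{proof}
This is Poincar\'e's recurrence argument. Let $K_n\in[1,\infty]$ be the
smallest $K\ge1$ for which \eqref{gain} and \eqref{holder} hold with
$T=2^n$. By H\"older continuity, $K_n$ is finite as soon as
$M_{2^{n+1}}>M_{2^n}$. This happens for some $n\ge0$, because $M$ is
unbounded. Hence $\inf_{n\ge0}K_n<\infty$ almost surely.

Replacing $W$ by the Brownian motion $t\mapsto2^{-m/2}W_{2^mt}$ replaces
$K_n$ by $K_{n+m}$. So the law of $\inf_{n\ge m}K_n$ does not depend on
$m$. Its limit $\liminf_nK_n$ has this same law, and is therefore almost
surely finite. Take $K=1+\liminf_nK_n$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

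We work on a single event of probability one. On it, Lemma \ref{lem:hit}
holds for all rational $\ga$ and $\rho$, and Lemmas \ref{lem:unfold} and
\ref{lem:good} hold for all rational $h$ and $\alpha$ (the latter lemma
being applied to the process $W$ given by the former). The rest of the
paper is deterministic.

Since $E_\ga\cap[1,\infty)\subset E_{\ga'}$ for $\ga<\ga'$, the upper
bounds for $\ga<\frac12$ need only be proved for rational $\ga$. For
$\ga=\frac12$ they are contained in \eqref{trivial}.

\subsection{Macroscopic Hausdorff dimension of $E_\ga$ for $\ga<\frac12$}

As $\cZ_0\subset E_\ga$, the next two steps give \eqref{dimh} in this
range.

\subsubsection{Proof of $\Dimh E_\ga\le\frac12$}\label{sec:upperH}

The intervals counted in Lemma \ref{lem:hit} cover $E_\ga\cap\cS_n$, so
$\nu^n_\rho(E_\ga)\le N_n(r_n/2^n)^\rho$. This is summable for every
rational $\rho>\frac12$.

\subsubsection{Proof of $\Dimh\cZ_x\ge\frac12$ for every $x$}
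\label{sec:lowerH}

Given $x\in\R$, take rationals $h>|x|$ and $\alpha\in(0,\frac12)$, and let
$T=2^{n-1}$ be good. Consider a covering $(Q_i)$ of $\cZ_x\cap\cS_n$ as in
the definition of $\nu^n_\alpha$.

Let $y$ be a point of $x+4h\Z$ in the open interval $(M_T,M_{2T})$. Then
$T<\tau_y<2T$, and $\tau_y\in\cZ_x$ by Lemma \ref{lem:unfold}(ii). So
$y=W_{\tau_y}$ belongs to one of the sets $W(Q_i)$. Counting these points
$y$ gives
\[
\frac{M_{2T}-M_T}{4h}-1\le\sum_i\Big(\frac{\osc_{Q_i}W}{4h}+1\Big).
\]
Now $\sqrt T(|Q_i|/T)^\alpha\ge1$, because $|Q_i|\ge1$. Together with
\eqref{gain} and \eqref{holder}, this yields
\[
\frac{\sqrt T}{K}-4h\le(K+4h)\sqrt T\sum_i\Big(\frac{|Q_i|}{T}\Big)^\alpha.
\]
Letting $T\to\infty$ through good values, we get
\[
\limsup_{n\to\infty}\nu^n_\alpha(\cZ_x)\ge\frac{2^{-\alpha}}{K(K+4h)}>0.
\]
By \eqref{criterion}, $\Dimh\cZ_x\ge\alpha$. It remains to let
$\alpha\uparrow\frac12$.

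\subsection{Upper mass dimension and logarithmic density of $E_\ga$}

By \eqref{trivial}, the next two steps give \eqref{dimum}.

\subsubsection{Proof of $\Dimum E_\ga\le\frac12+\ga$}

Let $\ga\in[0,\frac12)$ and $\rho\in(\frac12,1)$ be rational. The terms of
the series in Lemma \ref{lem:hit} are bounded, so
\[
\sharp\pix(E_\ga\cap\cS_n)\le(r_n+3)N_n
=O\big(2^{n\rho}r_n^{1-\rho}\big)=O\big(2^{n(\rho+2\ga(1-\rho))}\big).
\]
Summing over the intervals $\cS_n$ gives
$\Dimum E_\ga\le\rho+2\ga(1-\rho)$. Let $\rho\downarrow\frac12$.

\subsubsection{Proof of $\Den E_\ga\ge\frac12+\ga$}

Let $\ga\in[0,\frac12]$ be arbitrary. Take $h=\frac12$, a rational
$\alpha\in(0,\frac12)$ and a good $T$. Put $u=T^{1/2-\ga}\ge1$, and cut
$[T,2T]$ into $m=\lceil(2Ku)^{1/\alpha}\rceil$ intervals of equal length.
By \eqref{holder}, the oscillation of $W$ on each of them is at most
$T^\ga/2$.

Suppose that $M$ is not constant on one of these intervals, say $I=[a,b]$.
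Then $M_b=\max_IW$, and therefore
\[
M_b-M_a\le T^\ga/2,\qquad M_t-W_t\le T^\ga/2\quad(t\in I).
\]
The first inequality and \eqref{gain} show that there are at least $2u/K$
such intervals. The second one and Lemma \ref{lem:unfold}(i) show that
$|B_t|\le\frac12+\frac12T^\ga\le t^\ga$ on each of them, so they all lie
in $E_\ga$. Since $m\le2(2Ku)^{1/\alpha}$, we conclude that
\begin{equation}\label{sojourn}
|E_\ga\cap[T,2T)|\ge\frac{2u}{K}\cdot\frac Tm
\ge c\,T^{\,1-(\frac12-\ga)(\frac1\alpha-1)},
\end{equation}
where $c=K^{-1}(2K)^{-1/\alpha}$ does not depend on $T$. There are
infinitely many good $T$, so $\Den E_\ga$ is at least the exponent in
\eqref{sojourn}. This exponent tends to $\frac12+\ga$ as
$\alpha\uparrow\frac12$.

\subsection{Macroscopic Hausdorff dimension of $E_{1/2}$}

For $\ga=\frac12$, the exponent in \eqref{sojourn} is exactly $1$. Hence
\[
\nu^n_1(E_{1/2})\ge2^{-n}|E_{1/2}\cap\cS_n|\ge c/2
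\]
for infinitely many $n$, and $\Dimh E_{1/2}=1$ by \eqref{criterion} and
\eqref{trivial}. This completes the proof of Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{main2}}\label{sec:main2}

We stay on the same event. The lower bound was proved for every $x$ in
Section \ref{sec:lowerH}. For the upper bound, note that
$\cZ_x\cap[x^4,\infty)\subset E_{1/4}$, so that
$\Dimh\cZ_x\le\Dimh E_{1/4}\le\frac12$ by Section \ref{sec:upperH}.\qed

\section{Concluding remark}

Lemmas \ref{lem:hit} and \ref{lem:good} rest on scaling, independence of
increments and path regularity. Lemma \ref{lem:unfold} uses the reflection
principle, and is thus tied to Brownian motion. For this reason the
argument does not recover the results of \cite{NPS,D,DK} on non-Markovian
processes. It would be interesting to find a substitute for the unfolding
in that setting.

\end{document}
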